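# The Volterra Wishart transform: maximal domain and non-integer degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abi Jaber computed the conditional Laplace transform of the integrated Volterra Wishart process for a regular kernel, a constant nonnegative weight, and an integer number $m$ of degrees of freedom. We extend his theorem to all square-integrable kernels and to the exact domain of bounded, complex, time-dependent weights. For scalar completely monotone kernels we extend it to every real $m>0$. Our main result determines all possible $m$ for fractional kernels in every dimension $d$. No non-integer $m$ is possible, however large, if $H>1/2$, or if $H<1/2$ and $d\ge2$.

## 1. Background and results

Let $W$ be a $d\times m$ Brownian motion, $K$ a $d\times d$ Volterra kernel, and
$$X_s=g_0(s)+\int_0^sK(s,r)\,dW_r,\qquad g_t(s)=1_{s>t}\Big(g_0(s)+\int_0^tK(s,r)\,dW_r\Big).$$
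Let $\mathbf K_t$ be the operator on $L^2([0,T];\mathbb C^d)$ with kernel $K(s,r)1_{t<r<s}$. Put $\mathbf C_t=\mathbf K_t\mathbf K_t^\top$, and denote its kernel by $C_t(s,u)$. The pairing $\langle f,g\rangle=\int_0^T\operatorname{tr}(f^\top g)$ is bilinear. We write $\mathbb S^d$ for the real symmetric matrices and $\mathbb N=\{1,2,\dots\}$.

The main theorem of the source [1, Theorem 3.3] is the formula
$$\mathbb E\Big[e^{-\int_t^T\operatorname{tr}(wX_sX_s^\top)ds}\,\Big|\,\mathcal F_t\Big]=\det(I+2\mathbf C_tw)^{-m/2}\,e^{\langle g_t,\Psi_tg_t\rangle},\qquad \Psi_t=-w(I+2\mathbf C_tw)^{-1},\tag{1}$$
together with Riccati equations for the exponents. It assumes that $w\in\mathbb S^d_+$ is constant, that $m\in\mathbb N$, and that $K$ satisfies two uniform $L^2$ bounds and an $L^2$-continuity condition.

The source notes that classical Wishart processes go beyond squares of Gaussians, while its own do not. To make this question precise, let $\mathcal G(K)$ be the set of real $m>0$ for which some measurable $\mathbb S^d_+$-valued process $V$ satisfies
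$$\mathbb E\,e^{-\int_0^T\operatorname{tr}(w(s)V_s)ds}=\det(I+2\mathbf C_0w)^{-m/2}\quad\text{for all bounded measurable }w:[0,T]\to\mathbb S^d_+.\tag{2}$$

### Best previous results

The literature is recalled from memory, and claims of novelty are to the best of my knowledge.

* **Transforms.** Abi Jaber [2] added leverage and complex arguments in the scalar model, on a strip where integrability is automatic. Abi Jaber and Guellil [3] treated the branch of the square root in that formula by counting crossings of the determinant. Multivariate operator Riccati equations appear in [4] and Markovian lifts in [5]. The Volterra Wishart processes in these works are Gaussian squares.
* **The Markov case.** For $K=I_d$, one has $\mathcal G=\mathbb N\cup(d-1,\infty)$, by work of Gindikin and Bru; see [6].
* **Infinite dimensions.** Cox, Cuchiero and Khedher [7] showed that nondegenerate operator-valued Wishart processes require integer $m$. That obstruction concerns the analogue of the full Gram kernel $X_sX_u^\top$. It does not apply to the diagonal $X_sX_s^\top$, as Theorem B illustrates.
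* **The scalar case.** Here $\mathcal G=(0,\infty)$ means that the Gaussian square is infinitely divisible. This property was characterized by Griffiths, Bapat, and Eisenbaum–Kaspi [8]. For fractional Brownian motion it holds when $H\le1/2$ (Eisenbaum [9]) and fails when $H>1/2$. Its failure alone does not exclude large non-integer $m$.
* **Arbitrary covariances.** Each non-integer $m$ fails for *some* covariance matrix [10]. This does not decide the question for a given process.

### New results

The first theorem removes the restrictions on $K$ and $w$ and includes a leverage term. Parts (i) and (ii) are stated for one column. Stacking columns gives any integer $m$.

**Theorem A.** *Let $m=1$, $g_0\in L^2$ and $K\in L^2([0,T]^2)$. Let $w,b:[0,T]\to\mathbb C^{d\times d}$ be bounded and measurable, with $w=w^\top$. Put*
$$F_t=-\int_t^TX_s^\top w(s)X_s\,ds+\int_t^T(b(s)X_s)^\top dW_s,$$
$$A_t=2\mathbf K_t^\top w\mathbf K_t-b\mathbf K_t-\mathbf K_t^\top b^\top,\qquad h_t=(b-2\mathbf K_t^\top w)g_t .$$

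*(i) If all eigenvalues of $\operatorname{Re}A_t$ exceed $-1$, then $\mathbb E[|e^{F_t}|\mid\mathcal F_t]$ is a.s. finite. Otherwise it is a.s. infinite.*

*(ii) In the finite case, the eigenvalues $\lambda_j$ of $A_t$ satisfy $\operatorname{Re}\lambda_j>-1$, and with the principal logarithm,*
$$\mathbb E[e^{F_t}\mid\mathcal F_t]=\exp\Big(-\langle g_t,wg_t\rangle+\tfrac12\langle h_t,(I+A_t)^{-1}h_t\rangle-\operatorname{Tr}(\mathbf C_tw)+\tfrac12\sum_j\big(\lambda_j-\operatorname{Log}(1+\lambda_j)\big)\Big).$$

*(iii) Let $b=0$ and suppose the condition in (i) holds at $t_0$. Then (1) holds for all $t\in[t_0,T]$ and $m\in\mathbb N$, with determinant factor $e^{m\phi_t}$, where $\phi_t=-\frac12\sum_j\operatorname{Log}(1+\lambda_j)$. The pair $(\phi,\Psi)$ is the unique absolutely continuous solution of*
$$\dot\Psi_t=2\Psi_t\dot{\mathbf C}_t\Psi_t,\qquad\dot\phi_t=\operatorname{Tr}(\Psi_t\dot{\mathbf C}_t)\quad\text{a.e.},\qquad\Psi_T=-w,\quad\phi_T=0,$$
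*where $\dot{\mathbf C}_t$ has kernel $-K(s,t)K(u,t)^\top$.*

By Fernique's theorem, $K\in L^2$ is necessary for $X$ to have square-integrable paths. Formula (ii) requires no counting of crossings.

The second theorem extends (1) to real $m$.

**Theorem B.** *Let $d=1$ and $K(s,r)=k(s-r)$, where $k(t)=\int_{\mathbb R_+}e^{-xt}\mu(dx)$ lies in $L^2(0,T)$ and $\mu$ is a nonzero positive measure. Let $m>0$ be real, let $0\le\ell\le m$ be an integer, and let $X$ be the $1\times\ell$ Volterra process with any $g_0\in L^2$.*

*On an enlarged filtered space there are an adapted process $V\ge0$ and $\mathcal F_t$-measurable curves $\xi_t(\cdot)\ge0$, with $\xi_0=0$, such that for all $t$ and all bounded measurable $w\ge0$,*
$$\mathbb E\Big[e^{-\int_t^Tw(s)V_sds}\,\Big|\,\mathcal F_t\Big]=\det(I+2\mathbf C_tw)^{-m/2}\exp\Big(\langle g_t,\Psi_tg_t\rangle-\int_t^Tw(s)\xi_t(s)\,ds\Big).\tag{3}$$
*In particular, $\mathcal G(K)=(0,\infty)$.*

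At $t=0$, this is exactly (1) with real $m$. When $m=\ell$, one has $\xi\equiv0$ and $V=XX^\top$. As in [1], the filtration may be larger than the one generated by $V$.

The main result shows where such an extension is impossible. Let $K_H$ be the Volterra kernel of fractional Brownian motion.

**Theorem C.** *Let $H\in(0,1)\setminus\{\frac12\}$ and $\sigma\in\mathbb R^{d\times d}$. Assume $\operatorname{rank}\sigma\ge1$ if $H>\frac12$, and $\operatorname{rank}\sigma\ge2$ if $H<\frac12$. Suppose that either $K=K_H\sigma$, or $C_0$ is continuous and*
$$K(s,r)/(s-r)^{H-1/2}\to\sigma\qquad\text{as }0<r<s\to0.$$
*Then $\mathcal G(K)=\mathbb N$.*

**Corollary D.** *For $K=(s-r)^{H-1/2}I_d$ and for $K=K_HI_d$, the set $\mathcal G(K)$ is:*

| | $0<H<\frac12$ | $H=\frac12$ | $\frac12<H<1$ |
|---|---|---|---|
| $d=1$ | $(0,\infty)$ | $(0,\infty)$ | $\mathbb N$ |
| $d\ge2$ | $\mathbb N$ | $\mathbb N\cup(d-1,\infty)$ | $\mathbb N$ |

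The middle column is classical, and the upper left entry for $K_H$ is due to Eisenbaum. The three entries $\mathbb N$ are the principal new contribution.

**Credit for methods.** Theorem A applies the classical second-chaos calculus [11]. Theorem B combines the M-matrix expansion behind [8] with Kaluza's renewal argument and a discrete form of Vigon's Wiener–Hopf construction. Its decomposition is analogous to those of Pitman–Yor for Bessel processes and Le Jan for loop soups. Theorem C uses transversality of multiple eigenvalues, in the sense of Arnold and Colin de Verdière, and ends with a variant of Shanbhag's proof of Gindikin's theorem. I believe the constructions in §§5.3–5.4 are new.

## 2. Proof of Theorem A

Condition on $\mathcal F_t$, so that $g_t$ is a fixed element of $L^2$. Write $A=A_t$ and $h=h_t$. The operator $A$ is complex symmetric and Hilbert–Schmidt, so its Hermitian part is $\operatorname{Re}A$.

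Let $I_1,I_2$ be the Wiener–Itô integrals, normalized by $I_2(e\otimes e)=I_1(e)^2-\langle e,e\rangle$. Insert $X_s=g_t(s)+\int_t^sK(s,r)dW_r$ into $F_t$. The product formula and stochastic Fubini give
$$F_t=-\langle g_t,wg_t\rangle-\operatorname{Tr}(\mathbf C_tw)+U,\qquad U=I_1(h)-\tfrac12I_2(A).$$

Suppose $\operatorname{Re}A$ has an eigenvalue $\lambda\le-1$. Then $\operatorname{Re}U=c\zeta-\frac\lambda2(\zeta^2-1)+U'$, where $\zeta$ is standard normal and $U'$ is independent of $\zeta$. Hence $\mathbb Ee^{\operatorname{Re}U}=\infty$.

Otherwise $I+\operatorname{Re}A\succeq\varepsilon I$ for some $\varepsilon\in(0,1]$, so $\|(I+\theta A)^{-1}\|\le1/\varepsilon$ for $\theta\in[0,1]$. We claim that
$$\mathbb Ee^U=\exp\Big(\tfrac12\langle h,(I+A)^{-1}h\rangle+\tfrac12\int_0^1\theta\operatorname{Tr}\big[A^2(I+\theta A)^{-1}\big]d\theta\Big).\tag{4}$$
In finite dimensions, (4) follows for real data by diagonalization and the identity
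$$\int_0^1\frac{\theta\lambda^2}{1+\theta\lambda}\,d\theta=\lambda-\operatorname{Log}(1+\lambda).$$
It follows for complex data by analytic continuation.

In general, compress $A$ and $h$ to the first $n$ vectors of a real orthonormal basis. The resulting variables $U_n$ tend to $U$ in $L^2$. The right sides of (4) converge, because the compressions converge in Hilbert–Schmidt norm and obey the same resolvent bound. Applying (4) to $q\operatorname{Re}U_n$, with $q>1$ close to $1$, shows that $e^{U_n}$ is bounded in $L^q$. This proves (i) and (4). Lidskii's theorem turns (4) into (ii).

For (iii), $A_t$ is the compression of $A_{t_0}$ to $L^2[t,T]$, so the condition persists for $t\ge t_0$. When $b=0$, the operator $A_t$ is trace class and $\sum_j\lambda_j=2\operatorname{Tr}(\mathbf C_tw)$. Also,
$$(I+2\mathbf C_tw)^{-1}=I-2\mathbf K_t(I+A_t)^{-1}\mathbf K_t^\top w.$$
Thus (ii) gives (1) for one column, and conditional independence of the columns gives it for every $m\in\mathbb N$.

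The trace norm of $\dot{\mathbf C}_r$ is $\int_0^T|K(s,r)|^2ds$, which is integrable in $r$. Hence $\mathbf C_t=-\int_t^T\dot{\mathbf C}_r\,dr$ is a Bochner integral in trace norm. By the integral expression in (4), $-2\phi_t$ is a continuous logarithm of $\det(I+2\mathbf C_tw)$. Differentiating the inverse and the determinant gives the stated equations. Gronwall's lemma gives uniqueness. ∎

## 3. A finite-dimensional formulation

Call a centered $\mathbb R^d$-valued Gaussian process $Y$ **$m$-admissible** if, for all times $s_1,\dots,s_n$, the function
$$(w_1,\dots,w_n)\mapsto\Big(\mathbb Ee^{-\sum_iY_{s_i}^\top w_iY_{s_i}}\Big)^m=\det\big(I+2G\operatorname{diag}(w_i)\big)^{-m/2}\tag{5}$$
is the Laplace transform of a probability measure on $(\mathbb S^d_+)^n$. Here $G$ is the covariance matrix of $(Y_{s_i})_i$.

**Lemma 1.**

*(a) Admissibility is preserved by deterministic time changes, by $Y\mapsto RY$ for any rectangular matrix $R$, and by pointwise limits of covariances.*

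*(b) For mean-square continuous $Y$, it is preserved by conditioning $Y$ to vanish on any set $F$ of times.*

*(c) Suppose $C_0$ is continuous. Then $m\in\mathcal G(K)$ if and only if the centered Gaussian process with covariance $C_0$ is $m$-admissible. In that case, every measurable process with finite-dimensional transforms (5) satisfies (2).*

*Proof.* (a) Use the map $V\mapsto RVR^\top$ and the continuity theorem for Laplace transforms.

(b) For finite $F$, tilt the law given by (5) by $\exp(-\lambda\sum_{s\in F}\operatorname{tr}V_s)$. The new transform is the $m$-th power of the tilted transform for $m=1$. On a finite set $S$ of times it therefore has the form (5), with covariance
$$G_{SS}-G_{SF}\big(G_{FF}+(2\lambda)^{-1}I\big)^{-1}G_{FS}.$$
Let $\lambda\to\infty$ and use (a). For general $F$, take finite sets increasing to a dense subset of $F$.

(c) If (2) holds, let $w(s)ds$ approximate $\sum_iw_i\delta_{s_i}$. The determinants converge, by the case $m=1$ and mean-square continuity. The continuity theorem gives admissibility.

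Conversely, Kolmogorov's theorem gives a process $V$ with transforms (5). Its mean and covariance are $m$ times those of $YY^\top$. So it is mean-square continuous and has a measurable version. Riemann sums for $V$ and for $YY^\top$ give (2) for continuous $w$. Bounded a.e. approximation gives the general case. ∎

## 4. Proof of Theorem B

Put $\delta=m-\ell$. By Theorem A we may assume $\delta>0$.

**Step 1: a discrete inverse covariance with nonpositive off-diagonal entries.** Fix a mesh $\eta>0$ and set $k_j=\sqrt\eta\,e^{-\eta^2j}k((j+1)\eta)$ for $j\ge0$. Let $\nu$ be the probability measure proportional to $e^{-\eta x}\mu(dx)$. On $L^2(\nu)$, let $R$ be multiplication by $e^{-\eta^2-\eta x}$, and let $\Pi$ be the projection orthogonal to the constant function $\mathbf 1$. Then $k_j=k_0\langle\mathbf 1,R^j\mathbf 1\rangle$.

For $j\ge1$, define
$$f_j=\langle\mathbf 1,R(\Pi R)^{j-1}\mathbf 1\rangle=\big\langle R^{1/2}\mathbf 1,(R^{1/2}\Pi R^{1/2})^{j-1}R^{1/2}\mathbf 1\big\rangle.$$
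Since $0\preceq R^{1/2}\Pi R^{1/2}\preceq I$, the sequence $f_j$ is nonnegative and nonincreasing. Inserting $I=\Pi+\mathbf 1\otimes\mathbf 1$ successively into $R^j$ gives $k_j=\sum_{l=1}^jf_lk_{j-l}$. As $\sum k_j<\infty$, it follows that $\sum f_j<1$.

So the lower triangular Toeplitz operator $\mathsf K=(k_{i-j})$ on $\ell^2(\mathbb N)$ has the bounded inverse $k_0^{-1}(I-\mathsf F)$, where $\mathsf F=(f_{i-j}1_{i>j})$. The operator
$$\Lambda=(\mathsf K\mathsf K^\top)^{-1}=k_0^{-2}(I-\mathsf F)^\top(I-\mathsf F)$$
is bounded, coercive and Toeplitz. For $l\ge1$,
$$\Lambda_{i,i+l}=k_0^{-2}\Big(-f_l+\sum_{j\ge1}f_jf_{j+l}\Big)\le0.$$
Write $\Lambda=cI-\mathsf J$, where $\mathsf J$ has zero diagonal and nonnegative entries.

Let $\Lambda_E$ be the principal submatrix on $E=\{i+1,\dots,n\}$. By coercivity (Galerkin convergence) and the Toeplitz property,
$$(\Lambda_E^{-1})_{ab}\longrightarrow\sum_{l=i+1}^{a\wedge b}k_{a-l}k_{b-l}\qquad(n\to\infty),\tag{6}$$
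where entries outside $E$ are read as zero. Take $i,a,b$ to be the integer parts of $t/\eta,s/\eta,u/\eta$. As $\eta\to0$, the sum in (6) tends to $C_t(s,u)$. Indeed, the step functions $\eta^{-1/2}k_{\lfloor r/\eta\rfloor}$ are dominated by $k(r)$ and converge to it pointwise, hence in $L^2(0,T)$.

**Step 2: ratios of determinants are Laplace transforms.** For diagonal $w\ge0$, put $\zeta=(cI+2w)^{-1}$. By Perron–Frobenius and $\Lambda_E\succ0$, the spectral radius of $\mathsf J_E$ is less than $c$. Therefore
$$\det(\Lambda_E+2w_E)^{-\delta/2}=\prod_{a\in E}\zeta_a^{\delta/2}\,\exp\Big(\frac\delta2\sum_{l\ge1}\frac1l\operatorname{tr}\big[(\zeta_E\mathsf J_E)^l\big]\Big).$$
Each trace is a sum of nonnegative terms over closed paths in $E$. Dividing by the same expression for $E'\subset E$ removes exactly the paths contained in $E'$. The ratio is thus $\prod_{a\in E\setminus E'}\zeta_a^{\delta/2}$ times a power series in $\zeta$ with nonnegative coefficients. Normalized at $w=0$, it is the Laplace transform of a mixture of products of gamma laws, some possibly concentrated at $0$.

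Now pass to the limits in Step 1. For $t\le t'$ and any finite set $S$ of times,
$$\Phi_{t,t'}(w)=\left(\frac{\det(I+2C_t|_S\,w)}{\det(I+2C_{t'}|_S\,w)}\right)^{-\delta/2}$$
is the Laplace transform of a probability measure on $\mathbb R_+^S$.

**Step 3: construction.** These laws are consistent in $S$, and $\Phi_{t,t'}\Phi_{t',t''}=\Phi_{t,t''}$. Kolmogorov's theorem gives a field $\xi_t(s)$, independent of $W$, with $\xi_0=0$ and with independent nonnegative increments in $t$ whose transforms are $\Phi_{t,t'}$. Its first two moments are
$$\mathbb E\xi_t(s)=\delta\big(C_0(s,s)-C_t(s,s)\big),\qquad\operatorname{Cov}(\xi_t(s),\xi_t(u))=2\delta\big(C_0(s,u)^2-C_t(s,u)^2\big).$$
These are continuous in $(s,u)$, so each $\xi_t(\cdot)$ has a measurable version. Moreover $\xi_T(s)=\xi_s(s)$ a.s., since the difference is nonnegative with mean zero.

Let $\mathcal F_t$ be the completed σ-field generated by $W_r$ and $\xi_r(\cdot)$ for $r\le t$. Then
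$$V_s=X_sX_s^\top+\xi_T(s)$$
is adapted. The process $\xi_T-\xi_t$ is independent of $\mathcal F_t\vee\sigma(W)$. Since $C_T=0$, Lemma 1(c), applied to the kernel $K(s,r)1_{r>t}$, shows that its Laplace functional is $\det(I+2\mathbf C_tw)^{-\delta/2}$. Combining this with Theorem A for $X$ gives (3). ∎

## 5. Proof of Theorem C

The inclusion $\mathbb N\subset\mathcal G(K)$ follows from Theorem A.

For the converse, the difficulty is that (5) only lets us perturb the *diagonal* blocks of the inverse covariance. We shall use such perturbations to create null spaces of arbitrarily large dimension $r$ on which they induce every quadratic form. Rescaling near such a point produces the $r\times r$ Wishart transform, which is impossible when $r-2<m<r-1$.

### 5.1 Positive pencils

A *pencil* is an affine map $\theta\mapsto Q(\theta)$ from a finite-dimensional real vector space to real symmetric matrices. Call it **$m$-positive** if
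$$\sum_{a,b}c_ac_b\,\det Q\Big(\frac{\theta_a+\theta_b}2\Big)^{-m/2}\ge0$$
for all finite families with $c_a\in\mathbb R$ and $Q(\theta_a)\succ0$. Directly from the definition, this property is preserved by:

* affine substitutions in $\theta$;
* changes of basis $Q\mapsto S^\top QS$, including multiplication by a positive constant;
* pointwise limits;
* deletion of a constant positive definite direct summand.

**Lemma 2.**

*(a) If $Y$ is $m$-admissible and $G\succ0$ in (5), then the pencil $G^{-1}+2\operatorname{diag}(w_i)$, with $w_i\in\mathbb S^d$, is $m$-positive.*

*(b) If $r\ge2$ and $r-2<m<r-1$, the pencil $B\mapsto B$ on $\mathbb S^r$ is not $m$-positive.*

*Proof.* (a) Let $(V_i)$ have transform (5). The right side of (5) is analytic on the convex open set $\Omega$ where the pencil is positive definite. Join any point of $\Omega$ by a segment to a point with all $w_i\succ0$. By Landau's theorem, a finite endpoint of the convergence interval of the Laplace transform of a positive measure is a singularity. Hence the transform of $(V_i)$ converges and equals the right side of (5) along the whole segment, and so on all of $\Omega$. The required sum is then a positive multiple of
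$$\mathbb E\Big(\sum_ac_a\,e^{-\frac12\sum_i\operatorname{tr}(w_i^aV_i)}\Big)^2\ge0.$$

(b) Let $f(B)=(\det B)^{-m/2}$. If the kernel $f((B+B')/2)$ were positive semidefinite, then taking limits of finite differences would give $\mathcal D^2f\ge0$ for every real constant-coefficient differential operator $\mathcal D$.

Take $\mathcal D=\det\big(\tfrac12(1+\delta_{ij})\,\partial/\partial B_{ij}\big)$. The symmetric Cayley identity [12] states that
$$\mathcal D(\det B)^s=s\big(s+\tfrac12\big)\cdots\big(s+\tfrac{r-1}2\big)(\det B)^{s-1}.$$
Thus $\mathcal D^2f(I)=4^{-r}\prod_{i=0}^{r-1}(m-i)(m+2-i)$. The factor $m-r+1$ is negative and all the others are positive, a contradiction. ∎

For distinct reals $x_1,\dots,x_n$, let $J_p(x)$ be the matrix with zero diagonal and off-diagonal entries $|x_i-x_k|^{-p}$. Let $\mathsf P_d^\pm(p)$ denote the following statement:

> For all $n$ and all distinct $x_1,\dots,x_n$, the pencil $(A_i)\in(\mathbb S^d)^n\mapsto\operatorname{diag}(A_i)\pm J_p(x)\otimes I_d$ is $m$-positive.

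### 5.2 From the process to power-law matrices

**Proposition 3.** *Under the hypotheses of Theorem C, let $m\in\mathcal G(K)$. Then for some $p>2$, statement $\mathsf P_1^+(p)$ holds if $H>\frac12$, and $\mathsf P_2^-(p)$ holds if $H<\frac12$.*

*Proof.* Put $\alpha=H+\frac12$. Let $d'=1$ if $H>\frac12$, and $d'=2$ otherwise. Let $Y$ be the centered one-column process, which is $m$-admissible by Lemma 1(c). Multiply it by a matrix $R$ with $R\sigma\sigma^\top R^\top=I_{d'}$.

**Step 1: scaling limits.** Under the asymptotic hypothesis on $K$, the covariance of $\eta^{-H}RY_{\eta s}$ tends, as $\eta\to0$, to
$$I_{d'}\int_0^{s\wedge u}(s-r)^{\alpha-1}(u-r)^{\alpha-1}dr\qquad(s,u>0).$$
If $K=K_H\sigma$, condition $RY$ to vanish at $T/2$ and consider $\eta^{-H}RY_{T/2+\eta s}$. Before conditioning, the rescaled increments form a two-sided fractional Brownian motion, and their covariance with $RY_{T/2}$ is $O(\eta^H+\eta^{1-H})$. So the limit is two-sided fractional Brownian motion.

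By Lemma 1, the vector of $d'$ independent copies of a scalar process $Z$ is $m$-admissible, where $Z$ is either the Riemann–Liouville process on $(0,\infty)$ or fractional Brownian motion on $\mathbb R$.

**Step 2: the reproducing kernel space.** After normalization, the reproducing kernel Hilbert space of $Z$ consists, respectively, of the functions
$$u(s)=\frac1{\Gamma(\alpha)}\int_0^s(s-r)^{\alpha-1}f(r)\,dr,\qquad u(s)=\frac1{2\pi}\int(e^{is\omega}-1)|\omega|^{-\alpha}\hat f(\omega)\,d\omega,$$
with norm $\|f\|_{L^2}$. In both cases, its elements with compact support in $(0,\infty)$ are exactly the Sobolev functions of order $\alpha$ with such support. Their squared norm is
$$\mathcal E(u,u)=\frac1{2\pi}\int|\omega|^{2\alpha}|\hat u(\omega)|^2d\omega.$$
In the first case this follows from Paley–Wiener, since the Laplace transforms satisfy $\tilde f(z)=z^\alpha\tilde u(z)$. In the second it follows from Fourier inversion.

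Put $p_0=1+2\alpha>2$. Away from the origin, the inverse Fourier transform of $|\omega|^{2\alpha}$ is $c_\alpha|s|^{-p_0}$, where
$$c_\alpha=-\Gamma(2\alpha+1)\sin(\pi\alpha)/\pi.$$
This constant has the sign of $H-\frac12$. For $u,v$ with disjoint compact supports, we obtain
$$\mathcal E(u,v)=c_\alpha\iint u(s)v(t)|s-t|^{-p_0}\,ds\,dt.\tag{7}$$

Let $\mathcal H_0$ be the Hilbert space of Sobolev functions of order $\alpha$ vanishing outside $(-1,1)$, with inner product $\mathcal E$. Its norm dominates a multiple of the supremum norm. Let $\varphi\in\mathcal H_0$ be the unit vector proportional to the representer of $u\mapsto u(0)$. By symmetry, $\varphi$ is even. So the least $j$ with $\int s^j\varphi(s)ds\ne0$, which exists by Weierstrass' theorem, is even. Put $p=p_0+2j$.

**Step 3: conditioning.** Fix distinct $x_i$, which we may take positive by translation. For large $L$, condition $Z$ to vanish outside $\bigcup_i(Lx_i-1,Lx_i+1)$. The new reproducing kernel space is the subspace of functions vanishing outside this union.

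Using smooth cutoffs and translations, identify this subspace with $\mathcal H_0^n$. Its inner product is $\langle\cdot,(I+\mathcal R_L)\cdot\rangle$, where $\mathcal R_L$ has zero diagonal blocks and off-diagonal blocks given by (7). Let $\varphi_i$ be the copy of $\varphi$ in the $i$-th summand. Taylor expansion of $|L(x_i-x_k)+s-t|^{-p_0}$ gives
$$\|\mathcal R_L\|=O(L^{-p_0}),\qquad\|\mathcal R_L\varphi_i\|=O(L^{-p_0-j}),\qquad\langle\varphi_i,\mathcal R_L\varphi_k\rangle=\kappa L^{-p}J_p(x)_{ik}+o(L^{-p}),$$
where
$$\kappa=c_\alpha\frac{\Gamma(p_0+2j)}{\Gamma(p_0)}\Big(\frac1{j!}\int s^j\varphi(s)\,ds\Big)^2.$$

The conditional covariance of $(Z_{Lx_i})_i$ is a fixed positive multiple of the matrix $G_L$ with entries $\langle\varphi_i,(I+\mathcal R_L)^{-1}\varphi_k\rangle$. The identity $(I+\mathcal R)^{-1}=I-\mathcal R+\mathcal R(I+\mathcal R)^{-1}\mathcal R$ yields
$$G_L^{-1}=I+\kappa L^{-p}J_p(x)+o(L^{-p}).$$

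By Lemmas 1(b) and 2(a), the pencil $G_L^{-1}\otimes I_{d'}+2\operatorname{diag}(w_i)$ is $m$-positive. Substitute $2w_i=-I+|\kappa|L^{-p}A_i$, multiply by $L^p/|\kappa|$, and let $L\to\infty$. The limit is $\operatorname{diag}(A_i)+\operatorname{sign}(c_\alpha)J_p(x)\otimes I_{d'}$. ∎

### 5.3 Positive interactions force an integer

**Proposition 4.** *If $\mathsf P_1^+(p)$ holds for some $p>0$, then $m\in\mathbb N$.*

*Proof.* Call a symmetric matrix $Q$ **$r$-critical** if $Q\succeq0$, its null space $N$ has dimension $r$, and every quadratic form on $N$ is the restriction of a diagonal form.

**Step 1: stability.** Let $Q$ be $r$-critical. We claim that for small symmetric $E$ there is a diagonal $D(E)$, tending to $0$ with $E$, such that $Q+E+D(E)$ is $r$-critical and its null space tends to $N$.

For $Q'$ near $Q$, use blocks relative to $N\oplus N^\perp$ and form the Schur complement
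$$\Sigma(Q')=Q'_{NN}-Q'_{N\perp}(Q'_{\perp\perp})^{-1}Q'_{\perp N}.$$
Then $\Sigma(Q)=0$, and the derivative of $\Sigma$ at $Q$ is restriction to $N$. This derivative is already surjective on diagonal matrices. The implicit function theorem gives $D(E)$ with $\Sigma(Q+E+D(E))=0$. The resulting matrix is positive semidefinite, with an $r$-dimensional null space close to $N$. Surjectivity of restriction is an open condition, which proves the claim.

We now show by induction that **for every $r$ there is an $r$-critical matrix of the form diagonal $+\,J_p(x)$.** For $r=1$, take the $1\times1$ zero matrix. Let $Q$ be such a matrix for a given $r$, with null space $N$.

**Step 2: normalization.** We may assume that some $u^*\in N$ has $\sum_iu_i^*\ne0$. To see this, take $0\ne u\in N$. Choose $y\notin\{x_i\}$ with $\sum_iu_i|x_i-y|^{-p}\ne0$, for example $y$ close to a point $x_i$ where $u_i\neq0$. Put $x_i'=1/(x_i-y)$ and $S=\operatorname{diag}(|x_i-y|^p)$. Then $J_p(x')=SJ_p(x)S$. The matrix $SQS$ is $r$-critical, and its null vector $S^{-1}u$ has nonzero sum.

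**Step 3: reflection.** For large $L$, use the $2n+1$ points $L+x_i$, $-(L+x_i)$ and $0$. Define
$$M_{ik}=(2L+x_i+x_k)^{-p},\qquad a_i=(L+x_i)^{-p}.$$
The matrix $M$ is positive definite, because it is the Gram matrix of the linearly independent functions $e^{-\lambda(L+x_i)}$ in $L^2(\mathbb R_+,\lambda^{p-1}d\lambda/\Gamma(p))$.

By Step 1, there are diagonal matrices $D_L\to0$ such that $P=Q-M+D_L$ is $r$-critical. Since $P+2M\succ0$, we can set
$$z=-(P+2M)^{-1}a,\qquad\widetilde Q=\begin{pmatrix}P+M&M&a\\M&P+M&a\\a^\top&a^\top&-2a^\top z\end{pmatrix}.$$
The off-diagonal entries of $\widetilde Q$ are those of $J_p$ for the new points. Its quadratic form at $(v+u,\,v-u,\,t)$ equals
$$2u^\top Pu+2(v-tz)^\top(P+2M)(v-tz).$$
Hence $\widetilde Q\succeq0$, and its null space
$$\{(tz+u,\ tz-u,\ t):u\in\ker P,\ t\in\mathbb R\}$$
has dimension $r+1$.

**Step 4: surjectivity.** For diagonal $D',D''$, the form $\operatorname{diag}(D'+D'',D'-D'',\tau)$ restricts on this null space to
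$$2u^\top D'u+4t\,z^\top D''u+(\tau+2z^\top D'z)\,t^2.$$
The first and last terms can be prescribed freely. It remains to show that the maps $u\mapsto z^\top D''u$ give all linear functionals on $\ker P$, for some large $L$.

Choose $u_L\in\ker P$ with $u_L\to u^*$. The definition of $z$ gives $a^\top u_L=-2u_L^\top Mz$. The left side is asymptotic to $L^{-p}\sum_iu_i^*$, and the right side is $O(L^{-p}|z|)$. So $|z|$ is bounded away from zero. Consequently
$$Pz/|z|=-(a+2Mz)/|z|\to0.$$
Along a subsequence, $z/|z|$ therefore converges to a unit vector $z^*\in N$.

Every linear functional on $N$ equals $B(z^*,\cdot)$ for some symmetric bilinear form $B$ on $N$, and every such $B$ is the restriction of a diagonal form. The required surjectivity thus holds in the limit, and hence for large $L$ in the subsequence. So $\widetilde Q$ is $(r+1)$-critical, completing the induction.

**Step 5: rescaling.** Suppose $m\notin\mathbb N$, and put $r=\lceil m\rceil+1$. Take an $r$-critical $Q$ of the above form. Let $B\mapsto\Delta(B)$ be a linear right inverse of the restriction map from diagonal forms to forms on $N$.

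By $\mathsf P_1^+(p)$, the pencil $B\mapsto Q+\eta^2\Delta(B)$ is $m$-positive. Multiply the basis vectors of $N$ by $\eta^{-1}$. The pencil becomes
$$\begin{pmatrix}B&O(\eta)\\O(\eta)&Q|_{N^\perp}+O(\eta^2)\end{pmatrix}.$$
Letting $\eta\to0$ shows that $B\mapsto B$ is $m$-positive on $\mathbb S^r$. This contradicts Lemma 2(b). ∎

### 5.4 Reversing the sign in dimension two

When $H<\frac12$ the interaction is negative. We construct a finite cluster of planar vectors with zero sum and nonzero first moment. Distant copies of this cluster interact with the opposite sign.

**Lemma 5.** *Let $p>2$. There are finitely many distinct reals $y_a$, nonzero vectors $u_a\in\mathbb R^2$, and a matrix $Q_0\succeq0$ whose null space consists of the constant vectors, such that*
$$(Q_0)_{ab}=-\frac{u_a\cdot u_b}{|y_a-y_b|^p}\quad(a\ne b),\qquad\sum_au_a=0,\qquad\sum_ay_au_a\ne0.$$

*Proof.* We work on a discrete circle and then project to the line. Let $q\ge5$ be odd and $\theta_a=2\pi a/q$ for $|a|\le(q-1)/2$. For $k\in\mathbb Z_q$, put
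$$\lambda_k=\sum_{a\ne0}(1-\cos k\theta_a)\,|\sin(\theta_a/2)|^{-p}.$$

**Step 1: two spectral inequalities.** First, $\lambda_k>\lambda_1$ for $k\not\equiv0,\pm1$. To prove this, expand $|\sin(\theta/2)|^{-p}=\sum_{l\ge0}b_l\cos^{2l}(\theta/2)$, where all $b_l>0$. Then
$$\lambda_k=q\sum_lb_l\big(\pi_l(0)-\pi_l(k)\big),$$
where $\pi_l$ is the law at time $l$ of the walk on $\mathbb Z_q$ started at $0$, with steps $-1,0,1$ of probabilities $\frac14,\frac12,\frac14$.

The differences $\Delta_l(k)=\pi_l(k)-\pi_l(k+1)$ obey the same recursion as $\pi_l$, with $\Delta_l(-1)=-\Delta_l(0)$ and $\Delta_l(\frac{q-1}2)=0$. By induction they are nonnegative for $0\le k\le\frac{q-1}2$. Thus $\pi_l(1)\ge\pi_l(k)$ for the $k$ in question, with strict inequality at $l=1$.

Second, $\lambda_2>2\lambda_1$ for large $q$. With $c_*=2^{(p-2)/2}$ and $\sum_{a\ne0}\cos\theta_a=-1$, we have
$$\frac{\lambda_2-2\lambda_1}4=\sum_{a\ne0}\cos\theta_a\big(|\sin(\theta_a/2)|^{2-p}-c_*\big)-c_*.$$
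Because $p>2$, every summand is nonnegative, and the summand $a=1$ tends to infinity with $q$. Fix such a $q$.

**Step 2: a form with a three-dimensional null space.** Put $\rho_k=\lambda_k+\lambda_1^2/(\lambda_2-2\lambda_1)$. Then $\rho_k>0$ and $\rho_0\rho_2=\rho_1^2$. Identify $\mathbb R^2$ with $\mathbb C$. For $v_a=\sum_k\hat v_ke^{ik\theta_a}$, define
$$\mathcal Q(v)=q\sum_{k\in\mathbb Z_q}\Big(\rho_k|\hat v_k|^2-\rho_1\operatorname{Re}(\hat v_k\hat v_{2-k})\Big).$$
Parseval's identity and $q\sum_k\hat v_k\hat v_{2-k}=\sum_ae^{-2i\theta_a}v_a^2$ show that
$$\mathcal Q(v)=\sum_a\mathcal Q_a(v_a)-\sum_{a\ne b}\frac{v_a\cdot v_b}{|\sin((\theta_a-\theta_b)/2)|^p}\tag{8}$$
for some real quadratic forms $\mathcal Q_a$ on $\mathbb R^2$.

Group the frequencies under the involution $k\mapsto2-k$. Up to the factor $q$, the contributions are as follows.

* The only fixed point, $k=1$, contributes $2\rho_1(\operatorname{Im}\hat v_1)^2$.
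* The pair $\{0,2\}$ contributes $|\sqrt{\rho_0}\,\overline{\hat v_0}-\sqrt{\rho_2}\,\hat v_2|^2$.
* Every other pair contributes a positive definite form, since $\rho_k\rho_{2-k}>\rho_1^2$ by Step 1.

Hence $\mathcal Q\ge0$, and its null space consists of the vectors
$$v_a=e^{i\theta_a}\big(f(\theta_a)+i\gamma f'(\theta_a)\big),\qquad\gamma=\frac{\sqrt{\rho_2}-\sqrt{\rho_0}}{\sqrt{\rho_2}+\sqrt{\rho_0}}\in(0,1),\tag{9}$$
where $f$ is a real trigonometric polynomial of degree at most one.

**Step 3: the cluster.** Put $y_a=\tan(\theta_a/2)$ and $\omega_a=\cos(\theta_a/2)^{-p}$. Let $\mathsf E$ denote averaging over $a$ with weights proportional to $\omega_a$, and write $c_a=\cos\theta_a$. Then $\mathsf Ec<0$, because
$$\sum_a\omega_ac_a=\sum_a(\omega_a-2^{p/2})c_a$$
and every term on the right is negative.

In (9), choose
$$f(\theta)=\cos\theta-t,\qquad t=\frac{\gamma+(1-\gamma)\mathsf E[c^2]}{\mathsf Ec}<0.$$
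Then
$$v_a=\gamma+(1-\gamma)c_a^2-tc_a+i\sin\theta_a\,\big((1-\gamma)c_a-t\big).$$
No $v_a$ vanishes, since $f'(\theta_a)=0$ only for $a=0$, and $f(0)>0$.

Symmetry and the choice of $t$ give $\mathsf Ev=0$. Using $y_a\sin\theta_a=1-c_a$, we also get
$$\operatorname{Im}\mathsf E[yv]=\gamma+(1-\gamma)\mathsf Ec-t\ge\gamma>0,$$
where the inequality follows from $\mathsf E[c^2]\ge(\mathsf Ec)^2$. So $u_a=\omega_av_a$ satisfies both moment conditions.

Let $Q_0$ be the matrix of the form $\tau\mapsto\mathcal Q((\tau_av_a)_a)$ on $\mathbb R^q$. It is positive semidefinite. Its off-diagonal entries are as required, by (8) and the identity
$$\omega_a\omega_b|y_a-y_b|^{-p}=|\sin((\theta_a-\theta_b)/2)|^{-p}.$$

Constant vectors lie in its null space. Conversely, if $Q_0\tau=0$, then $(\tau_av_a)_a$ has the form (9) for some $g$ in place of $f$. The Wronskian $fg'-f'g$ then vanishes at all $q\ge5$ points $\theta_a$. It is a trigonometric polynomial of degree at most two, so it vanishes identically. Thus $g$ is a multiple of $f$, and $\tau$ is constant. ∎

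**Proposition 6.** *For $p>2$, $\mathsf P_2^-(p)$ implies $\mathsf P_1^+(p+2)$.*

*Proof.* Fix distinct $x_i$. For large $L$, apply $\mathsf P_2^-(p)$ to the points $Lx_i+y_a$. At the point indexed by $(i,a)$, take the diagonal block to have a free eigenvalue in the direction $u_a$ and the eigenvalue $\lambda$ in the orthogonal direction. Rescale the orthogonal direction by $\lambda^{-1/2}$, let $\lambda\to\infty$, and delete the resulting identity summand. We obtain an $m$-positive scalar pencil with free diagonal and off-diagonal entries
$$-u_a\cdot u_b\,|L(x_i-x_k)+y_a-y_b|^{-p}.$$

Choose the diagonal so that the block of cluster $i$ is $Q_0+q^{-1}L^{-p-2}\beta_iI$, with $\beta_i\in\mathbb R$ free. Let $\mathbf 1_i$ be the indicator vector of cluster $i$. By Taylor expansion and $\sum_au_a=0$, the matrix elements between different clusters are:

* $O(L^{-p})$ between any two fixed vectors;
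* $O(L^{-p-1})$ if one of the vectors is $\mathbf 1_i$;
* $\kappa'L^{-p-2}|x_i-x_k|^{-p-2}+O(L^{-p-3})$ between $\mathbf 1_i$ and $\mathbf 1_k$, where $\kappa'=p(p+1)\,|\sum_ay_au_a|^2>0$.

In each cluster, use the basis consisting of $L^{(p+2)/2}\mathbf 1_i$ and a fixed basis of $\mathbf 1_i^\perp$. As $L\to\infty$, the pencil converges to the direct sum of $\operatorname{diag}(\beta_i)+\kappa'J_{p+2}(x)$ and copies of the positive definite form $Q_0|_{\mathbf 1^\perp}$. Delete these copies and divide by $\kappa'$. ∎

### 5.5 Conclusion

**Proof of Theorem C.** Let $m\in\mathcal G(K)$. If $H>\frac12$, Propositions 3 and 4 give $m\in\mathbb N$. If $H<\frac12$, apply Propositions 3, 6 and 4 in that order. ∎

**Proof of Corollary D.** The entries $\mathbb N$ follow from Theorem C. For $d=1$ and $H<\frac12$, Theorem B covers the completely monotone kernel $t^{H-1/2}$. For $K_H$, the square of fractional Brownian motion is infinitely divisible [9], and Lemma 1(c) applies.

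For $H=\frac12$, Gindikin's theorem applied to a single marginal forces $m\in\mathbb N\cup(d-1,\infty)$. Conversely, for $m>d-1$ the classical Wishart process exists [6], with transition transform
$$\mathbb E_v\,e^{-\operatorname{tr}(uV_t)}=\det(I+2tu)^{-m/2}\exp\big(-\operatorname{tr}(u(I+2tu)^{-1}v)\big).$$
Starting at $v=0$ and iterating gives (5). ∎

The obstruction also reaches the multifactor approximations used in [1]. Let $K$ be as in Theorem C, and let $K_n$ be kernels whose covariances are continuous and converge pointwise to that of $K$. By Lemma 1, each fixed non-integer $m$ lies outside $\mathcal G(K_n)$ for all large $n$.
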